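\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[width=150mm,height=220mm,centering]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}

\title[A short proof of uniqueness for the HLS inequality]
{A Short Proof of Uniqueness of Extremizers for the Hardy--Littlewood--Sobolev Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $n\ge3$ and $2\le\alpha<n$. Lu recently proved that the normalized
nonnegative extremizers of the Hardy--Littlewood--Sobolev inequality of order
$\alpha$ are unique up to translation and dilation, as are the positive
finite-energy solutions of its Euler--Lagrange system. We give a short
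elementary proof. A weighted total variation inequality, obtained from Fubini's
theorem, is applied to two radial solutions in both orders. The two resulting
inequalities are opposite, which forces the ratio of the solutions to be
monotone and, at a suitable relative scale, constant. No decay asymptotics,
spectral theory, or continuation argument is needed. We also obtain short proofs
of radial nondegeneracy and of convergence of the alternating iteration, the
latter for all nonnegative radial data.
\end{abstract}
\maketitle

\section{Introduction and main results}

The Hardy--Littlewood--Sobolev (HLS) inequality is invariant under translations
and dilations, and it is natural to ask whether these symmetries account for all
of its extremizers. For general exponents no formula for an extremizer is known,
so one has to compare two unknown functions.

Let $0<\alpha<n$, put $\lambda=n-\alpha$, and suppose that
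\begin{equation}\label{eq:critical}
 1<p,r<\infty,\qquad \frac1p+\frac1r=1+\frac\alpha n.
\end{equation}
On $\R^n$ define
\[
 Th=|x|^{-\lambda}*h,\qquad
 \mathcal J(f,g)=\int_{\R^n}f\,Tg\dd x,\qquad
 C_\sharp=\sup_{\|f\|_p=\|g\|_r=1}\mathcal J(f,g).
\]
By an \emph{extremizing pair} we mean $f,g\ge0$ with $\|f\|_p=\|g\|_r=1$ and
$\mathcal J(f,g)=C_\sharp$. Lieb \cite{Lieb} showed that such pairs exist, and
found all of them when $p=r$.

\subsection{Earlier work on classification}
Chen, Li and Ou \cite{CLO} proved radial symmetry for the Euler--Lagrange system
by moving planes, and Hang \cite{Hang} extended it to all exponents. For
$\alpha=2$ the system is the critical Lane--Emden system. Its ground states are
unique by Hulshof and van der Vorst \cite{HV} and nondegenerate by Frank, Kim and
Pistoia \cite{FKP}. A preprint of Guo, Hu, Peng and Yuan \cite{GHPY} classifies
all its positive classical solutions.

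The range $2\le\alpha<n$ was settled by Lu \cite{Lu}, whose proof is the only
earlier one we know. It factors the radial kernel by a Mellin transform to obtain
total positivity of order two. It then determines the exact tails of all
solutions, and uses them to attach a compact operator to two solutions at each
relative scale. The second eigenvalue of this operator, studied through the
Perron--Jentzsch theorem on an exterior square, is followed as the scale varies.
Lu also proves radial nondegeneracy and convergence of an alternating iteration.
For other recent uses of total positivity and log-concave kernels in nonlinear
equations, see Albert and Levandosky \cite{AL} and Xia, Zhang and Zhang
\cite{XZZ}.

\subsection{Method and scope}
From \cite{Lu} we keep the notation, the reduction to a convolution system on the
line, and the idea that order-two total positivity of the kernel is the relevant
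property. For a convolution kernel this property is log-concavity, which we read
off from a Riccati equation.

The tail analysis, the spectral theory and the continuation are all replaced by
Lemma~\ref{lem:variation}. Given two solutions, it bounds a weighted variation of
the ratio of their first components by a weighted variation of the ratio of their
second components. Exchanging both the solutions and the components gives exactly
the reverse bound, and uniqueness follows from the case of equality. The
representation behind the lemma is a form of Hoeffding's covariance identity; see
\cite{SW}. It is also related to the principle that a monotone Markov chain
contracts a metric built from an increasing eigenfunction; see Salez
\cite{Salez}. What appears to be new is its use in both directions between two
solutions of a nonlinear system.

The main result is Theorem~1.1 of \cite{Lu}.

\begin{theorem}[Uniqueness of extremizers]\label{thm:main}
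Let $n\ge3$ and $2\le\alpha<n$, assume \eqref{eq:critical}, and let $(f_*,g_*)$
be an extremizing pair that is radial about the origin. Then the extremizing
pairs are, up to null sets, exactly the pairs
\begin{equation}\label{eq:orbit}
 \Bigl(\rho^{n/p}f_*\bigl(\rho(x-x_0)\bigr),\
 \rho^{n/r}g_*\bigl(\rho(x-x_0)\bigr)\Bigr),\qquad \rho>0,\quad x_0\in\R^n.
\end{equation}
\end{theorem}

These hypotheses on $n,\alpha,p,r$ are in force from now on. The condition
$\alpha\ge2$ enters only through Lemma~\ref{lem:kernel}, and we claim nothing for
$\alpha<2$.

\subsection{The Euler--Lagrange system}
Put
\[
 P=\frac1{p-1},\qquad Q=\frac1{r-1},\qquad a=\frac n{P+1},\qquad b=\frac n{Q+1}.
\]
Then \eqref{eq:critical} says that $a+b=\lambda$, and it implies $PQ>1$. By the
equality case of H\"older's inequality, an extremizing pair satisfies
$Tg=C_\sharp f^{p-1}$ and $Tf=C_\sharp g^{r-1}$. Hence
\begin{equation}\label{eq:amplitude}
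 U=C_\sharp^{-(Q+1)/(PQ-1)}f^{p-1},\qquad V=C_\sharp^{-(P+1)/(PQ-1)}g^{r-1}
\end{equation}
form a positive solution of
\begin{equation}\label{eq:EL}
 U=T(V^Q),\quad V=T(U^P),\qquad U\in L^{P+1}(\R^n),\quad V\in L^{Q+1}(\R^n).
\end{equation}
As in \cite{Lu}, we use Hang's symmetry theorem \cite[Theorem~1.1]{Hang}:
\emph{for $0<\alpha<n$ and $P,Q$ as above, the two components of a positive
solution of \eqref{eq:EL} are radial about a common point.} This is the only
result about the system that we quote.

\subsection{Passage to the cylinder}
For a solution centered at the origin, set $u(t)=e^{at}U(e^t)$ and
$v(t)=e^{bt}V(e^t)$, where $|x|=e^t$. We have
$|e^te_1-e^y\theta|^2=e^{t+y}(2\cosh(t-y)-2\theta_1)$ for
$\theta\in\mathbb S^{n-1}$, and $n-aP=a$, $n-bQ=b$. Thus in polar coordinates
\eqref{eq:EL} becomes
\begin{equation}\label{eq:cyl}
 u=G*v^Q,\quad v=G^**u^P,\qquad u\in L^{P+1}(\R),\quad v\in L^{Q+1}(\R),
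\end{equation}
where $G^*(t)=G(-t)$ and
\begin{equation}\label{eq:G}
 G(t)=e^{(a-b)t/2}\int_{\mathbb S^{n-1}}(2\cosh t-2\theta_1)^{-\lambda/2}\dd\theta.
\end{equation}
Replacing $(u,v)$ by $(u,v)(\cdot+\log\rho)$ corresponds to the dilation
\begin{equation}\label{eq:dilation}
 (U,V)\longmapsto\bigl(\rho^aU(\rho\,\cdot),\ \rho^bV(\rho\,\cdot)\bigr).
\end{equation}

\subsection{General solutions and the iteration}
Call a function $G>0$ on $\R$ \emph{admissible} if it is integrable and $\log G$
is concave and Lipschitz. Theorem~\ref{thm:main} follows from the next statement,
which contains \cite[Theorem~1.2]{Lu}.

\begin{theorem}[Classification]\label{thm:class}
Let $G$ be admissible, and let $P,Q>0$ with $PQ>1$. Then any two positive
solutions of \eqref{eq:cyl} are translates of each other. This applies to the
kernel \eqref{eq:G}, so that positive solutions of \eqref{eq:EL} are unique up to
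translations and the dilations \eqref{eq:dilation}.
\end{theorem}

The alternating iteration, an analogue of Boyd's power method \cite{Boyd}, is
\begin{equation}\label{eq:iteration}
 g_k=\frac{(Tf_k)^Q}{\|(Tf_k)^Q\|_r},\qquad
 f_{k+1}=\frac{(Tg_k)^P}{\|(Tg_k)^P\|_p}.
\end{equation}
For radially nonincreasing data the following is \cite[Theorem~1.3]{Lu}.

\begin{theorem}[Convergence]\label{thm:iteration}
Let $f_0\ge0$ be radial about $x_0$, with $\|f_0\|_p=1$. Then
\eqref{eq:iteration} is well defined, $\mathcal J(f_k,g_k)$ is nondecreasing with
limit $C_\sharp$, and $(f_k,g_k)$ converges in $L^p\times L^r$ to the pair
\eqref{eq:orbit} for some $\rho>0$.
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:class} are proved in
Sections~\ref{sec:kernel}--\ref{sec:class}. The last two sections are not needed
for uniqueness. They treat the linearized equations and
Theorem~\ref{thm:iteration}.

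\section{Log-concavity of the cylindrical kernel}\label{sec:kernel}

We use the classical Legendre-type equation for the spherical means of the Riesz
kernel.

\begin{lemma}\label{lem:kernel}
The kernel \eqref{eq:G} is bounded and admissible.
\end{lemma}

\begin{proof}
Put $\nu=\lambda/2$, $D=\cosh t-\theta_1$ and
$\Gamma(t)=\int_{\mathbb S^{n-1}}D^{-\nu}\dd\theta$, so that
$G=2^{-\nu}e^{(a-b)t/2}\Gamma$. Since $\lambda<n-1$, we have $\Gamma(0)<\infty$.
Thus $\Gamma$ is positive, even, continuous, smooth for $t\ne0$, and
$O(e^{-\nu|t|})$. As $|a-b|<\lambda$, the kernel $G$ is bounded and integrable.

Let $t>0$. The Laplacian on the sphere acts on functions of $\theta_1$ by
$\Delta_\theta F=(1-\theta_1^2)F''-(n-1)\theta_1F'$. Using
$\sinh^2t+1-\theta_1^2=D(\cosh t+\theta_1)$, we find
\begin{align*}
 (\partial_t^2+\Delta_\theta)D^{-\nu}
 &=\nu D^{-\nu-1}\bigl[\nu\cosh t-(n-2-\nu)\theta_1\bigr]\\
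 &=cD^{-\nu}+(\alpha-2)\coth t\;\partial_tD^{-\nu},
 \qquad c=\nu(n-2-\nu).
\end{align*}
Integration over the sphere gives $\Gamma''=c\Gamma+(\alpha-2)\coth t\;\Gamma'$.
So $\eta=-\Gamma'/\Gamma$ satisfies
\[
 \eta'=\eta^2+(\alpha-2)\eta\coth t-c,\qquad
 0<\eta\le\frac{\nu\sinh t}{\cosh t-1},
\]
the bounds coming from differentiation under the integral sign.

Because $\alpha\ge2$, the right side of this equation is increasing in $\eta>0$
and nonincreasing in $t$. If $\eta'(t_0)<0$, then $\eta'(t)\le\eta'(t_0)$ for
$t\ge t_0$ as long as $\eta$ keeps decreasing, and hence for all $t\ge t_0$. This
contradicts $\eta>0$. Therefore $\eta$ is nondecreasing on $(0,\infty)$, and
letting $t\to\infty$ gives $0<\eta\le\nu$ there. Being odd, $\eta$ is
nondecreasing and bounded on $\R\setminus\{0\}$. Hence $\log\Gamma$ and $\log G$
are concave and Lipschitz.
\end{proof}

\section{A weighted variation inequality}\label{sec:variation}

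Let $G$ be admissible, and let $\ell$ be the right derivative of $\log G$. It is
nonincreasing, satisfies $|\ell|\le M$ for some $M$, and is not constant because
$G$ is integrable.

We have $G(t+s)\le e^{M|s|}G(t)$, and $G'=\ell G$ is continuous off a countable
set. So if $G*|h|$ is finite at one point, dominated convergence gives
\begin{equation}\label{eq:regular}
 G*h\in C^1(\R),\qquad (G*h)'=G'*h,\qquad |(G*h)'|\le M\,G*|h|.
\end{equation}
The same holds for the admissible kernel $G^*$. In particular, a positive
solution of \eqref{eq:cyl} is $C^1$, with
\begin{equation}\label{eq:logbound}
 |u'|\le Mu,\qquad |v'|\le Mv.
\end{equation}
These bounds allow the derivative to fall on the other factor as well:
\begin{equation}\label{eq:derivatives}
 u'=G'*v^Q=G*(v^Q)',\qquad v'=(G^*)'*u^P=G^**(u^P)'.
\end{equation}

\begin{lemma}\label{lem:variation}
Let $(u,v)$ be a positive solution of \eqref{eq:cyl}. Let $\phi\in C^1(\R)$ be
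real with $\int v^{Q+1}(|\phi|+|\phi'|)<\infty$, and put
$\psi=u^{-1}\,G*(v^Q\phi)$. Then $\psi\in C^1(\R)$ and
\begin{equation}\label{eq:variation}
 \frac P{P+1}\int_\R u^{P+1}|\psi'|\le\frac1{Q+1}\int_\R v^{Q+1}|\phi'|.
\end{equation}
If equality holds, then $\phi$ is monotone.
\end{lemma}

\begin{proof}
By Tonelli's theorem,
\begin{equation}\label{eq:tonelli}
 \int u^P\,G*(v^Q|\phi|)=\int v^{Q+1}|\phi|<\infty,
\end{equation}
so $\psi\in C^1$ by \eqref{eq:regular}. Define
\[
 K(t,y)=u(t)^P\,G(t-y)\,v(y)^Q\Bigl[\ell(t-y)-\frac{u'(t)}{u(t)}\Bigr].
\]
The bracket is bounded, so $K\in L^1(\R^2)$. From \eqref{eq:regular} and
\eqref{eq:derivatives},
\begin{gather}
 \int K(t,y)\dd y=0,\qquad
 \int K(t,y)\phi(y)\dd y=u(t)^{P+1}\psi'(t),\label{eq:rows}\\
 \int K(t,y)\dd t=-\Bigl(1+\frac1P\Bigr)v(y)^Qv'(y).\label{eq:columns}
\end{gather}

Fix $t$. The bracket is nondecreasing and nonconstant in $y$, and has mean zero
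against a positive weight. Hence there is $y_t$ such that $K(t,\cdot)\le0$ to the
left of $y_t$ and $K(t,\cdot)\ge0$ to the right, with strict signs near
$\pm\infty$. Consequently
\[
 H(t,z):=\int_z^\infty K(t,y)\dd y=-\int_{-\infty}^zK(t,y)\dd y>0
 \qquad\text{for all }t,z.
\]
Since $v^{Q+1}\in W^{1,1}(\R)$ by \eqref{eq:logbound}, integrating
\eqref{eq:columns} over $y>z$ gives
\begin{equation}\label{eq:mass}
 \frac P{P+1}\int H(t,z)\dd t=\frac{v(z)^{Q+1}}{Q+1}.
\end{equation}
In particular $\int H(t,z)|\phi'(z)|\dd z<\infty$ for almost every $t$. For such
$t$, \eqref{eq:rows} yields
\[
 u(t)^{P+1}\psi'(t)=\int K(t,y)\int_{y_t}^y\phi'(z)\dd z\dd y
 =\int H(t,z)\phi'(z)\dd z.
\]
Fubini's theorem applies here because, by the sign pattern of $K$, the absolute
double integral equals $\int H(t,z)|\phi'(z)|\dd z$. Now take absolute values,
integrate in $t$, and use \eqref{eq:mass}. This proves \eqref{eq:variation}. As
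$H>0$, the inequality is strict if $\phi'$ takes both signs.
\end{proof}

\section{Classification of finite-energy solutions}\label{sec:class}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Let $(u_0,v_0)$ and $(u_1,v_1)$ be positive solutions of \eqref{eq:cyl}. By
\eqref{eq:logbound}, $v_0\in W^{1,Q+1}$ and $v_1^Q\in W^{1,(Q+1)/Q}$, and these
exponents are conjugate. So the positive function
\[
 s\longmapsto\int v_0(t)\,v_1(t+s)^Q\dd t
\]
is $C^1$ and tends to zero at $\pm\infty$. Translate the second solution so that
this function has its maximum at $s=0$. Then
\begin{equation}\label{eq:phase}
 \int v_0\,(v_1^Q)'=0=\int v_0'\,v_1^Q.
\end{equation}

Consider the two numbers
\[
 I=\frac P{P+1}\int u_0^Pu_1\Bigl|\frac{u_1'}{u_1}-\frac{u_0'}{u_0}\Bigr|,
 \qquad
 J=\frac Q{Q+1}\int v_0v_1^Q\Bigl|\frac{v_1'}{v_1}-\frac{v_0'}{v_0}\Bigr|.
\]
By H\"older's inequality, $u_0^Pu_1$ and $v_0v_1^Q$ are integrable. Together with
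\eqref{eq:logbound}, this verifies the hypothesis of Lemma~\ref{lem:variation} in
the following two applications.

First use the solution $(u_0,v_0)$ and $\phi=(v_1/v_0)^Q$. Then $\psi=u_1/u_0$,
and \eqref{eq:variation} reads $I\le J$. Next note that $(v_1,u_1)$ solves
\eqref{eq:cyl} with $(G,P,Q)$ replaced by $(G^*,Q,P)$. Use this solution and
$\phi=(u_0/u_1)^P$. Then $\psi=v_0/v_1$, and \eqref{eq:variation} reads $J\le I$.

Thus $I=J$, and $\phi=(v_1/v_0)^Q$ is monotone. But \eqref{eq:phase} gives
\[
 \int v_0^{Q+1}\phi'=\int v_0\,(v_1^Q)'-Q\int v_0'\,v_1^Q=0.
\]
Hence $v_1=cv_0$ for a constant $c>0$. The equations give $u_1=c^Qu_0$ and then
$v_1=c^{PQ}v_0$. Since $PQ\ne1$, we get $c=1$, and the solutions coincide.

The assertion about \eqref{eq:EL} follows from Hang's theorem and
Lemma~\ref{lem:kernel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Formula \eqref{eq:amplitude} turns $(f_*,g_*)$ and any other extremizing pair
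$(f,g)$ into positive solutions of \eqref{eq:EL}. By Theorem~\ref{thm:class},
these differ by a translation and a dilation \eqref{eq:dilation}. Since $aP=n/p$
and $bQ=n/r$, the pair $(f,g)$ has the form \eqref{eq:orbit}. Conversely, the
substitution \eqref{eq:orbit} changes neither the two norms nor $\mathcal J$,
because $n/p+n/r=2n-\lambda$.
\end{proof}

\section{The radial linearized equations}\label{sec:linear}

Fix a positive solution $(u,v)$ of \eqref{eq:cyl}. For real $e$ with
$\int v^Q|e|<\infty$, put
\[
 \mathcal Le=PQ\;G^**\bigl(u^{P-1}\,G*(v^{Q-1}e)\bigr),
\]
and write $\langle e,h\rangle=\int v^{Q-1}eh$. The system linearized at $(u,v)$
reduces to $\mathcal Le=e$. By \eqref{eq:cyl} and \eqref{eq:derivatives},
$\mathcal Lv=PQv$ and $\mathcal Lv'=v'$. Our class of functions $e$ contains the
space $L^2(v^{Q-1}\dd t)$ used in \cite{Lu}.

\begin{proposition}[Radial nondegeneracy]\label{prop:linear}
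If $\mathcal Le=\mu e$ with $\mu$ real and $|\mu|\ge1$, and if
$\langle e,v'\rangle=0$, then $e$ is a multiple of $v$. In particular, the
solutions of $\mathcal Le=e$ are the multiples of $v'$.
\end{proposition}

\begin{proof}
Put $\phi=e/v$ and $\psi=u^{-1}G*(v^Q\phi)$, so that
$\mu\phi=PQ\,v^{-1}G^**(u^P\psi)$. By \eqref{eq:tonelli},
$\int u^{P+1}|\psi|<\infty$. Then \eqref{eq:regular} and \eqref{eq:logbound} show
that $\phi\in C^1$ and $\int v^{Q+1}|\phi'|\le C\int u^{P+1}|\psi|$.
Lemma~\ref{lem:variation}, applied to $(u,v)$ and to $(v,u)$, gives
\[
 \frac{|\mu|}{Q+1}\int v^{Q+1}|\phi'|
 \le\frac P{P+1}\int u^{P+1}|\psi'|
 \le\frac1{Q+1}\int v^{Q+1}|\phi'|.
\]
Equality must hold, so $\phi$ is monotone. It is constant because
$\int v^{Q+1}\phi'=-(Q+1)\langle e,v'\rangle=0$. For the last assertion, subtract
a multiple of $v'$ from $e$ to make it orthogonal to $v'$, and use
$\mathcal Lv\ne v$.
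\end{proof}

\section{Convergence of the alternating iteration}\label{sec:iteration}

The monotonicity argument below, and the plan of ending with a local attraction
statement, follow \cite{Lu}. In place of the interaction estimates of that paper,
we trap the orbit between the orbits of two truncations of itself.

\subsection{Cylindrical form and local limits}
Take $x_0=0$. The sequence $(g_k,f_{k+1})$ obeys \eqref{eq:iteration} with $p$
and $r$ exchanged, so we may assume $Q>1$. Let $G$ be the kernel \eqref{eq:G},
and let $(u,v)$ be the solution of \eqref{eq:cyl} given by $(f_*,g_*)$. Put
$d=PQ$ and $q=dp=Q(P+1)$, so that $p<Q+1<q$. Write $\|\cdot\|$ for the norm of
$X=L^{Q+1}(\R)$, and set
\[
 N(w)=(G*|w|^Q)^{1/Q},\qquad \Psi(w)=G^**N(w)^d.
\]
Taking a root in order to handle $P<1$ is a device from \cite{Hang}. The
inequalities of Minkowski and Young give
\begin{equation}\label{eq:N}
 |N(w)-N(\tilde w)|\le N(w-\tilde w),\qquad
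 \|N(w)\|_q\le C\min\{\|w\|,\|w\|_q\}.
\end{equation}
Since convolution with $G^*$ maps $L^p$ boundedly to $X$, the map $\Psi$ is
continuous from $X$ to $X$ and from $L^q$ to $X$. It is homogeneous of degree $d$
and commutes with translations. By Theorem~\ref{thm:class}, its fixed points in
$X$ are $0$ and the translates of $v$.

\begin{lemma}\label{lem:limits}
The iteration is well defined and $\mathcal J(f_k,g_k)$ is nondecreasing. For
some $c>0$, the positive functions $w_k(t)=c\,e^{bt}g_k(e^t)^{r-1}$, $k\ge1$,
have the following properties.
\begin{enumerate}
\item They lie in $C_0(\R)$ and have the same norm in $X$. Each $w_{k+1}$ is a
positive multiple of $\Psi(w_k)$, and $\|\Psi(w_k)-w_k\|\to0$.
\item If $k_j\to\infty$ and $t_j\in\R$, then a subsequence of
$w_{k_j}(\cdot+t_j)$ converges locally uniformly to $0$ or to a translate of $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The numbers $A_k=\|Tf_k\|_{Q+1}=\mathcal J(f_k,g_k)$ and
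$B_k=\|Tg_k\|_{P+1}=\mathcal J(f_{k+1},g_k)$ satisfy
$0<A_k\le B_k\le A_{k+1}\le C_\sharp$, by the H\"older and HLS inequalities. Let
$L$ be their common limit. We have $Tf_k=A_kg_k^{r-1}$ and
$Tg_k=B_kf_{k+1}^{p-1}$, whence
\[
 \|g_k^{r-1}+g_{k+1}^{r-1}\|_{Q+1}
 \ge\int g_k\,(g_k^{r-1}+g_{k+1}^{r-1})=1+\frac{B_k}{A_{k+1}}\longrightarrow2.
\]
The $g_k^{r-1}$ are unit vectors in $L^{Q+1}(\R^n)$, so uniform convexity gives
$\|w_{k+1}-w_k\|\to0$. Moreover $\Psi(w_k)=c^{d-1}B_k^PA_{k+1}w_{k+1}$. Choosing
$c^{d-1}L^{P+1}=1$, we obtain $\|\Psi(w_k)-w_k\|\to0$.

By \eqref{eq:regular}, $|w_k'|\le Mw_k$. So $w_k^{Q+1}$ is bounded in $W^{1,1}$,
and the $w_k$ are uniformly bounded, uniformly Lipschitz functions in $C_0$. A
subsequence of the translates in (2) thus has a locally uniform limit $w\in X$.
Their images under $\Psi$ tend pointwise to $\Psi(w)$, by dominated convergence.
Fatou's lemma and (1) give $\Psi(w)=w$.
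\end{proof}

\subsection{Local attraction}

\begin{lemma}\label{lem:local}
There is $\delta>0$ such that, whenever $w\in X$ is at distance less than
$\delta$ from a translate of $v$, the sequence $\Psi^j(w)/\|\Psi^j(w)\|$
converges in $X$ to a translate of $v/\|v\|$.
\end{lemma}

\begin{proof}
\emph{Step 1: the derivative of $\Psi$ at $v$.} Put
$\mathcal Be=d\,u^{P-1}G*(v^{Q-1}e)$ and $\beta=\min\{2,Q,d\}>1$. Fix $t$, let
$\mathbb E$ denote the mean for the probability density $G(t-y)v(y)^Q/u(t)$, and
put $\phi=e/v$ and $\epsilon=(\mathbb E|\phi|^Q)^{1/Q}=N(e)(t)/N(v)(t)$. Then
\[
 |\mathbb E\phi|\le\epsilon,\qquad
 \bigl|(\mathbb E|1+\phi|^Q)^P-1-d\,\mathbb E\phi\bigr|
 \le C(\epsilon^\beta+\epsilon^d).
\]
Indeed, if $\epsilon\ge1/2$, each of the three terms is $O(\epsilon^d)$. If
$\epsilon<1/2$, the expansion $|1+s|^Q=1+Qs+O(|s|^\beta+|s|^Q)$ gives
$\mathbb E|1+\phi|^Q=1+Q\,\mathbb E\phi+O(\epsilon^\beta)$. This number lies in
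$[2^{-Q},2^Q]$, and Taylor's formula for its $P$th power gives the bound.
Multiplying by $u^P=N(v)^d$, we get
\begin{gather*}
 |\mathcal Be|\le d\,N(v)^{d-1}N(e),\\
 |N(v+e)^d-N(v)^d-\mathcal Be|\le C\bigl(N(v)^{d-\beta}N(e)^\beta+N(e)^d\bigr).
\end{gather*}
By H\"older's inequality and \eqref{eq:N}, $\mathcal B:X\to L^p$ is bounded and
$\Psi(v+e)=v+\mathcal Le+o(\|e\|)$ in $X$.

\emph{Step 2: the spectrum.} For $\|e\|\le1$ the functions $\mathcal Be$ are
bounded in $C^1$ on compact intervals, by \eqref{eq:regular}. Their tails are
uniformly small in $L^p$, by the pointwise bound on $\mathcal Be$. So
$\mathcal B$ is compact, and hence so is $\mathcal L:X\to X$.

Since $Q>1$, the inner product $\langle\cdot,\cdot\rangle$ is continuous on $X$.
The operator $\mathcal L$ is symmetric for it, so its eigenvalues are real and it
preserves $E=\{v,v'\}^\perp$. By Proposition~\ref{prop:linear}, the spectral
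radius of $\mathcal L|_E$ is less than one. Let $\Pi$ be the orthogonal
projection onto $E$, and fix $m\ge1$ such that $\mathcal L^m\Pi$ has norm at most
$1/4$ on $X$.

\emph{Step 3: contraction.} Write $e=c_1v+c_2v'+\Pi e$, where
$|c_i|\le C\|e\|$. As $v\in W^{1,Q+1}$,
\begin{align*}
 \Psi^m(v+e)&=(1+d^mc_1)v+c_2v'+\mathcal L^m\Pi e+o(\|e\|)\\
 &=(1+d^mc_1)\,v(\cdot+c_2)+\mathcal L^m\Pi e+o(\|e\|).
\end{align*}
If $\delta$ is small and $\|e\|<\delta$, this is a positive multiple of
$(v+\tilde e)(\cdot+c_2)$ with $\|\tilde e\|\le\|e\|/2$. By induction,
$\Psi^{mj}(v+e)$ is a positive multiple of $(v+e_j)(\cdot+s_j)$, where
$\|e_j\|\le2^{-j}\delta$ and $|s_{j+1}-s_j|\le C2^{-j}\delta$. This proves
convergence along multiples of $m$. Continuity of $\Psi$ gives the same limit
along the other residue classes.
\end{proof}

\subsection{Comparison with truncated orbits}
We need the classical fact that log-concave kernels preserve monotone ratios
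\cite{Karlin}. Let $h>0$, let $\phi\ge0$ be nondecreasing, and suppose that $G*h$
and $G*(h\phi)$ are finite. By \eqref{eq:regular}, the derivative of
$(G*(h\phi))/(G*h)$ at $t$ is the covariance of $\phi$ and $\ell(t-\cdot)$ for the
density proportional to $G(t-\cdot)h$. Both functions are nondecreasing, so the
covariance is nonnegative. The same applies to $G^*$. Thus, for $w,z\in X$ with
$w>0$ and $z\ge0$,
\begin{equation}\label{eq:order}
 z/w\text{ nondecreasing}\quad\Longrightarrow\quad
 \Psi(z)/\Psi(w)\text{ nondecreasing},
\end{equation}
and likewise for nonincreasing ratios.

\begin{proof}[Proof of Theorem~\ref{thm:iteration}]
The maxima of the $w_k$ stay away from zero. Otherwise a subsequence would tend
to zero in $L^q$ by interpolation, so that $\Psi(w_k)\to0$ in $X$ along it,
contrary to Lemma~\ref{lem:limits}(1). Applying Lemma~\ref{lem:limits}(2) at
maximum points, we find a subsequence with $\max w_k>\frac12\max v$. Let $t_k$ be
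the largest point at which $w_k=\frac12\max v$. Along a further subsequence,
$w_k(\cdot+t_k)$ tends locally uniformly to a translate $\tilde v$ of $v$.

This convergence is uniform on every half-line $(-R,\infty)$. If it were not,
there would be $s_k\to+\infty$ with $w_k(t_k+s_k)$ bounded away from zero along a
subsequence. A local limit at these points would be a translate of $v$, and $w_k$
would exceed $\frac12\max v$ somewhere to the right of $t_k$.

By interpolation, $\one_{(-R,\infty)}w_k(\cdot+t_k)\to\one_{(-R,\infty)}\tilde v$
in $L^q$. Since $\Psi:L^q\to X$ is continuous, we can fix first $R$ and then $k$
so that, for
\[
 z=\one_{(t_k-R,\infty)}\,w_k,
\]
the function $\Psi(z)$ is at distance less than $\delta$ from a translate of $v$.
By Lemma~\ref{lem:local}, $z_j=\Psi^j(z)/\|\Psi^j(z)\|$ converges in $X$.

The ratio $z/w_k$ is nondecreasing, so by \eqref{eq:order} every $z_j/w_{k+j}$ is
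nondecreasing. When two probability densities have a nondecreasing ratio, the
numerator gives at least as much mass to each right half-line. Therefore
\[
 \sup_j\frac1{\|w_{k+j}\|^{Q+1}}\int_\tau^\infty w_{k+j}^{Q+1}
 \le\sup_j\int_\tau^\infty z_j^{Q+1}\longrightarrow0
 \qquad(\tau\to\infty).
\]
The left tails are controlled in the same way, starting from the smallest point
at which $w_k=\frac12\max v$.

The whole sequence $(w_k)$ thus has uniformly small tails in $X$. By
Lemma~\ref{lem:limits}, a subsequence converges in $X$ to a translate of $v$.
Lemma~\ref{lem:local} now shows that $w_k/\|w_k\|\to v(\cdot+s)/\|v\|$ for some
$s\in\R$. With $\rho=e^s$, this says that
$g_k^{r-1}\to(\rho^{n/r}g_*(\rho\,\cdot))^{r-1}$ in $L^{Q+1}(\R^n)$. By
continuity of $T$ and of the power maps, $(f_k,g_k)$ converges to the pair
\eqref{eq:orbit}, and $\mathcal J(f_k,g_k)\to C_\sharp$.
\end{proof}

\end{document}
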